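\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Elin}{E_{\mathrm{lin}}}
\newcommand{\tlin}{\tau_{\mathrm{lin}}}
\newcommand{\Er}{E_{\mathrm{r}}}
\newcommand{\Esp}{E_{\mathrm{sp}}}
\newcommand{\Rc}{R_{\mathrm{crit}}}
\allowdisplaybreaks

\begin{document}
\title{List Decoding of Linear Codes -- Exact Zero--Rate Exponents\\ and a Separation from General Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that linear codes do not, in general, attain the reliability function of a symmetric channel under list decoding with a fixed list size $L$. For every additive--noise channel over $\FF_q$ with positive transition probabilities, and every $L$, we determine the zero--rate exponent of the best linear codes. We also determine the largest fraction of adversarial errors that linear codes can list--decode at a positive rate. Both are given by one finite extremal problem. On every binary symmetric channel (BSC), the linear exponent equals the expurgated exponent for $L\le 4$ and is strictly smaller for every odd $L\ge 5$. With $L=5$, binary linear codes of unbounded dimension withstand a fraction of at most $5/16$ of errors, whereas general codes reach $11/32$. For $L+1=q^{2m}$, the Johnson bound turns out to be asymptotically tight for \emph{every} linear code of large dimension. At the corresponding radii, linearity increases the required list size by a factor of $\pi/2$ for $q=2$, and of about $q/(2\ln q)$ for large $q$. On every $q$--ary symmetric channel with $q\ge3$, there are list sizes for which linear codes miss even the random coding exponent, and for large $q$ this failure can extend to rates where the sphere--packing bound is tight. Finally, we show that on the BSC, one sequence of linear codes attains the random coding exponent for all list sizes.
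\end{abstract}

\section{Introduction}

List decoding goes back to Elias \cite{Elias57} and Wozencraft \cite{Wozencraft58}. The decoder names $L$ codewords, and it fails if the transmitted one is not among them. For a fixed $L$, the classical theory of error exponents carries over almost unchanged. The random coding exponent is Gallager's, with the parameter $\rho$ allowed to range over $[0,L]$ \cite[Exercise 5.20]{Gallager68}, and it meets the sphere--packing bound \cite{SGB67} above a critical rate. Merhav \cite{Merhav14} showed that this exponent is exact for the ensemble of fixed composition codes, and he derived expurgated exponents for low rates. At zero rate, expurgation is optimal, as proved by Blinovsky \cite{Blinovsky01} (see also \cite{BD19}).

These achievability results draw the codewords independently. The codes that are list--decoded in practice are linear, and it is natural to ask whether this costs anything. For $L=1$, the random coding and expurgated bounds involve only pairs of codewords, and on symmetric channels linear codes attain both \cite{Elias55,BF02}. For $L\ge2$, an error involves $L+1$ codewords, which in a linear code may be affinely dependent. The classical remedy \cite{ZP81,Elias91} keeps only an independent subset, and in effect replaces $L$ by $\lceil\log_q(L+1)\rceil$.

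Later work, done mostly for adversarial errors, has suggested that this loss is an artifact of the proof. Near capacity, random linear codes need the same list size as general random codes up to a constant factor \cite{GHK11}, and in the binary case without that factor \cite{GHSZ02,LW21}. At the radius $(1-1/q)(1-\epsilon)$, they achieve list size $O(1/\epsilon^2)$ \cite{CGV13,Wootters13}, which is the optimal order for fixed $q$ \cite{GV10}. For $L=2$, and for binary codes with $L=3$, they even outperform uniformly random codes \cite{RY22}. Linear codes are known to be inferior in some related problems: list decoding from erasures \cite{Guruswami03} (see \cite{Chan26} for ensemble exponents), list recovery \cite{LS25}, and list decoding at a fixed length over a growing alphabet \cite{GST24}. We are not aware of an earlier asymptotic separation for errors over a fixed alphabet, whether the errors are random or adversarial.

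In this paper, we show that the loss is real, even on the BSC, and we determine it exactly at zero rate. Our contributions are the following.
\begin{enumerate}
\item The zero--rate exponent and the zero--rate decoding radius of the best linear codes are equal to the minimum of an explicit functional over all sets of $L+1$ points in a vector space (Theorem 1). Blinovsky's formulas for general codes are the values of the same functional at an affinely independent set.
\item In the binary case, independent sets attain this minimum for $L\le4$, but not for any odd $L\ge5$ (Theorem 2). Thus the reliability function of linear codes on the BSC is strictly below that of general codes on an interval of rates.
\item Along the list sizes $L=q^{2m}-1$, no linear code of large dimension asymptotically beats the Johnson bound (Theorem 3). For large $q$, there are radii and list sizes at which general codes operate at almost the full list--decoding capacity, while linear codes have bounded dimension (Corollary 1).
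\item On $q$--ary symmetric channels, linear codes attain the random coding exponent for all $L$ and all rates if and only if $q=2$ (Theorems 4 and 5).
\end{enumerate}
We do not determine the reliability function at intermediate rates, for either class of codes. That problem is open already for $L=1$.

Some of the tools are borrowed. Extracting a regular subcode is the main step of the zero--rate converse for general codes \cite{Blinovsky01,BD19}, and Lemma 1 below is a linear counterpart of it. The sets in Theorem 3 are graphs of a standard perfect nonlinear map \cite{Nyberg91}, and bent functions are the usual examples for the tightness of the Johnson bound for first--order Reed--Muller codes. Theorem 5 applies the potential function of \cite{GHSZ02}, as refined by Li and Wootters \cite{LW21}, to error exponents.

The paper is organized as follows. Section 2 fixes the notation, states the problem and collects the known results that we use. Section 3 deals with low rates. It gives the general formula (Subsection 3.1), specializes it to binary codes (Subsection 3.2) and to long lists (Subsection 3.3), and compares it with the random coding and sphere--packing exponents (Subsection 3.4). Section 4 treats the random coding exponent of the BSC, and Section 5 lists open problems.

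\section{Notation Conventions, Problem Formulation and Preliminaries}

\subsection{Notation Conventions}

We write $\FF$ for the field with $q$ elements and $u$ for the uniform distribution on it. Vectors of length $n$ are set in bold face, and $d(\bx,\by)$ is their Hamming distance. Logarithms are natural and rates are in nats. The binary entropy function is $h(\cdot)$, and $D(\cdot\|\cdot)$ is the divergence, between distributions or between binary parameters. The symbol $\bE_f$ denotes the average over all $q^r$ linear functionals $f:\FF^r\to\FF$, the zero functional included. Throughout,
\[
K=L+1 .
\]

\subsection{Problem Formulation}

We treat two settings in parallel.

In the \emph{channel setting}, the channel is memoryless and adds to its input a noise symbol with distribution $w$, where $w(z)>0$ for all $z\in\FF$. Thus $W(\by|\bx)=\prod_i w(y_i-x_i)$. The $q$--ary symmetric channel has $w(0)=1-p$ and $w(z)=p/(q-1)$ for $z\ne0$, with $0<p<1-1/q$. For a code $\calC\subseteq\FF^n$, let $P_e(\calC,L)$ be the probability that a uniformly chosen codeword is missing from the list. The decoder is the optimal one, which outputs the $L$ most likely codewords. The reliability function is
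\[
E(R,L)=\limsup_{n\to\infty}\ \max_{|\calC|\ge e^{nR}}\Big[-\frac1n\ln P_e(\calC,L)\Big],
\]
and $\Elin(R,L)$ is defined in the same way with the maximum restricted to linear codes. Both functions are non--increasing in $R$. Their values at $R=0$ are defined as the limits from the right.

In the \emph{Hamming setting}, a code is $(\tau,L)$--list--decodable if no Hamming ball of radius $\tau n$ contains more than $L$ codewords. Let $\tau(L)$ be the supremum of all $\tau$ for which there are arbitrarily long such codes with rate bounded away from zero. Let $\tlin(L)$ be the same quantity for linear codes.

In both settings, a coset of a linear code performs exactly as the code itself.

\subsection{Preliminaries}

Let $Z$ be uniform on $\FF$. Denote the variance and the third central moment of $\ln w(Z)$ by $\sigma^2$ and $\mu_3$, and put
\begin{equation}
g(s)=\ln\bE\exp\{s[\ln w(Z)-\bE\ln w(Z)]\}=\frac{\sigma^2s^2}{2}+\frac{\mu_3s^3}{6}+O(s^4),\qquad U=g(1).
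\label{gdef}
\end{equation}
Gallager's function for the uniform input, which is optimal here, is
\begin{equation}
E_0(\rho)=U-(1+\rho)\,g\Big(\frac{1}{1+\rho}\Big).
\label{E0}
\end{equation}
It is known \cite{Gallager68,SGB67,Merhav14} that
\[
\Er(R,L):=\max_{0\le\rho\le L}[E_0(\rho)-\rho R]\ \le\ E(R,L)\ \le\ \Esp(R):=\sup_{\rho\ge0}[E_0(\rho)-\rho R].
\]
The two bounds agree for $R\ge\Rc(L):=E_0'(L)$.

To handle the two settings at once, we attach a cost $\delta(V,x)$ to a distribution $V$ on $\FF$ and a symbol $x$. For a distribution $P$ on $\FF$, we then let $\Delta(P)=\min_V\sum_xP(x)\delta(V,x)$. The two cases are
\begin{align*}
\text{channel setting:}\quad&\delta(V,x)=D(V\|w(\cdot-x)),&\Delta(P)&=-\ln\sum_y\prod_xw(y-x)^{P(x)},\\
\text{Hamming setting:}\quad&\delta(V,x)=1-V(x),&\Delta(P)&=1-\max_xP(x).
\end{align*}
In both, $0\le\delta\le B$ for a constant $B$. The function $\Delta$ is concave and is invariant under translations of $P$.

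Let $A\subseteq\FF^r$ be a set of $K$ points and let $\omega$ be a distribution on $A$. Write $P_{f,\omega}$ for the distribution of $f(a)$ when $a\sim\omega$. Define
\begin{equation}
\Phi(A)=\max_\omega\ \bE_f\,\Delta(P_{f,\omega})=\min_{\{V_f\}}\ \max_{a\in A}\ \bE_f\,\delta(V_f,f(a)).
\label{Phi}
\end{equation}
The second form follows from the minimax theorem, since $\sum_a\omega_a\bE_f\delta(V_f,f(a))$ is linear in $\omega$ and convex in $\{V_f\}$.

The value $\Phi(A)$ does not change under injective affine maps. Hence we may take $r\le L$, and only finitely many values occur. The objective in the first form of (\ref{Phi}) is concave in $\omega$ and is invariant under the affine symmetries of $A$. Therefore, some maximizing $\omega$ is invariant under these symmetries. In particular, if they act transitively on $A$, the uniform $\omega$ is a maximizer.

Let $I_L$ be a set of $K$ affinely independent points. Then $\Phi(I_L)$ is the mean of $\Delta$ at the empirical distribution of $K$ independent uniform symbols. In the channel setting, this is the zero--rate limit of the expurgated exponent of \cite[Theorem 2]{Merhav14} with the uniform input. For general codes,
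\begin{equation}
E(0,L)\ge\Phi(I_L)\quad\text{(channel setting)},\qquad \tau(L)=\Phi(I_L)\quad\text{(Hamming setting)}.
\label{general}
\end{equation}
The second statement is due to Blinovsky \cite{Blinovsky86,Blinovsky05} (see also \cite{RYZ23}). On $q$--ary symmetric channels, the first one holds with equality \cite{Blinovsky01,Blinovsky11}. Our separations use only the achievability parts of these results.

\section{Linear Codes at Low Rates}

We first derive the general formula, and then evaluate it on three families of sets.

\subsection{A General Formula}

Let
\[
\Phi^*(L)=\min\{\Phi(A):\ A\subseteq\FF^L,\ |A|=L+1\}.
\]

\begin{theorem}
For every $q$ and $L$, we have $\Elin(0,L)=\Phi^*(L)$ in the channel setting and $\tlin(L)=\Phi^*(L)$ in the Hamming setting. The converse parts hold for every sequence of linear codes whose dimension tends to infinity. In particular, if $\tau>\Phi^*(L)$, then the dimension of a $(\tau,L)$--list--decodable linear code is bounded by a constant that depends only on $q$, $L$ and $\tau$.
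\end{theorem}

The number $\Phi^*(L)$ describes a long repetition of the Hadamard code, whose coordinates are all the linear functionals. The converse rests on the fact that every linear code of large dimension contains an approximate copy of this code, padded with zeros.

\begin{lemma}
Let $r\ge1$ and $\eta>0$, and let $\calC\subseteq\FF^n$ be a linear code of dimension at least $16q^r/\eta^2+r+1$. Then there are an injective linear map $G=(f_1,\ldots,f_n):\FF^r\to\calC$ and a set $J$ of coordinates, such that $f_i=0$ for $i\notin J$ and
\begin{equation}
\sum_f\big|\,n_f-q^{-r}|J|\,\big|\le\eta n,\qquad\text{where } n_f=|\{i\in J:\ f_i=f\}|.
\label{balanced}
\end{equation}
\end{lemma}

\noindent\emph{Proof.}
Put $\gamma=\eta^2q^{-r}/16$, and regard the coordinates as linear functionals on the code. As long as there are at least $\gamma n$ nonzero coordinates that are proportional to one another, pass to the subcode on which they vanish. Each step lowers the dimension by one and annihilates at least $\gamma n$ new coordinates, so there are at most $1/\gamma$ steps. We end with a subcode $\calC'$ of dimension at least $r+1$. Let $J$ be its support. On $\calC'$, each coordinate in $J$ is proportional to fewer than $\gamma n$ coordinates in $J$, itself included.

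Map the unit vectors of $\FF^r$ to $r$ independent uniform elements of $\calC'$, and let $G$ be the resulting linear map. For $i\in J$, the functional $f_i$ is uniformly distributed. If the coordinates $i$ and $j$ are not proportional, then $f_i$ and $f_j$ are independent. Hence $n_f$ has mean $q^{-r}|J|$ and variance at most $\gamma n^2q^{-r}$. The expectation of the left side of (\ref{balanced}) is then at most $n\sqrt{\gamma q^r}=\eta n/4$, so (\ref{balanced}) fails with probability at most $1/4$. The map $G$ fails to be injective with probability at most $\sum_{j<r}q^{j-r-1}<1/2$. Some choice therefore has both properties. $\Box$

\medskip
\noindent\emph{Proof of Theorem 1.}
We begin with the converse. Let $A\subseteq\FF^r$ attain $\Phi^*=\Phi^*(L)$, and let $\{V_f\}$ attain the minimum in (\ref{Phi}). Fix $\eta>0$ and take $G$ and $J$ from Lemma 1. Draw $\bY$ with independent coordinates $Y_i\sim V_i$. Here $V_i=V_{f_i}$ for $i\in J$. For $i\notin J$, we choose $V_i$ so that $\delta(V_i,0)=0$: it is $w$ in the channel setting and the point mass at $0$ in the Hamming setting. For $a\in A$, define
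\[
S_a=\sum_{i=1}^n\ln\frac{V_i(Y_i)}{w(Y_i-f_i(a))}\quad\text{(channel setting)},\qquad S_a=d(\bY,G(a))\quad\text{(Hamming setting)}.
\]
By (\ref{Phi}) and (\ref{balanced}),
\[
\bE S_a=\sum_fn_f\,\delta(V_f,f(a))\le n(\Phi^*+B\eta).
\]
The variance of $S_a$ is at most $B'n$, where $B'$ depends only on $q$ and $w$. By Chebyshev's inequality, with probability at least $1/2$,
\begin{equation}
S_a\le T_n:=n(\Phi^*+B\eta)+\sqrt{2KB'n}\qquad\text{for all }a\in A.
\label{Tn}
\end{equation}

In the Hamming setting, (\ref{Tn}) gives a ball of radius $T_n$ that contains the $K$ distinct codewords $G(a)$. If $\tau>\Phi^*$, then $T_n\le\tau n$ once $\eta$ is small and $n$ is large. Since $n$ is at least the dimension of the code, this proves the bound on the dimension.

In the channel setting, (\ref{Tn}) says that $W(\by|G(a))\ge e^{-T_n}\prod_iV_i(y_i)$ for all $a\in A$. Summing over the outputs that satisfy (\ref{Tn}), we get
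\[
\sum_{\by}\min_{a\in A}W(\by|G(a))\ge\tfrac12e^{-T_n}.
\]
The code is a disjoint union of $|\calC|q^{-r}$ cosets of $G(\FF^r)$, and each coset contains a translate of $G(A)$. For every output, at least one of the $K$ words of each translate is missing from the list. Since the noise is additive, all the translates give the same sum, and so
\[
P_e(\calC,L)\ge q^{-r}\sum_{\by}\min_{a\in A}W(\by|G(a))\ge\tfrac12q^{-r}e^{-T_n}.
\]
As $\eta$ is arbitrary, no exponent larger than $\Phi^*$ is attainable.

We turn to achievability. Fix $0<\eta<1$ and $0<R<\eta^2/(2L)$. Draw a $k\times n$ generator matrix uniformly at random, with $k=\lceil nR/\ln q\rceil$. Consider an injective linear map from $\FF^r$ into the message space, where $1\le r\le L$. Its composition with the encoder has independent uniform coordinates $f_1,\ldots,f_n$. By the method of types and Pinsker's inequality, their empirical distribution is at $\ell_1$--distance more than $\eta$ from uniform with probability at most $(n+1)^{q^r}e^{-n\eta^2/2}$. There are at most $Lq^{kL}$ such maps. Hence, for large $n$, there is a matrix for which all these distances are at most $\eta$. The case $r=1$ shows that this matrix has rank $k$.

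Take any $K$ distinct codewords. After a translation, they are the words $G(a)$, $a\in A$, for one of the above compositions $G=(f_1,\ldots,f_n)$ and some $A\subseteq\FF^r$. If $\omega$ attains $\Phi(A)$, then
\begin{equation}
\sum_{i=1}^n\Delta(P_{f_i,\omega})\ge n(\Phi^*-B\eta).
\label{ach}
\end{equation}
In the Hamming setting, $\sum_a\omega_ad(\by,G(a))$ is at least the left side of (\ref{ach}) for every $\by$. So no ball of smaller radius contains all $K$ words. In the channel setting, suppose that one of the $K$ words is sent. The probability that all the others are at least as likely as this word is at most
\[
\sum_{\by}\min_{a\in A}W(\by|G(a))\le\sum_{\by}\prod_{a\in A}W(\by|G(a))^{\omega_a}=\exp\Big\{-\sum_{i=1}^n\Delta(P_{f_i,\omega})\Big\}.
\]
The union bound over at most $q^{kL}$ sets of competitors yields $\Elin(R,L)\ge\Phi^*-B\eta-LR$. Letting $\eta\to0$ completes the proof. $\Box$

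\medskip
A general code can be chosen so that all its $K$--tuples look independent. A linear code of large dimension must contain every pattern of affine dependence. It remains to see whether some dependent pattern is worse than the independent one.

\subsection{The Binary Case}

\begin{theorem}
Let $q=2$. The following statements hold in the Hamming setting and on every BSC.
\begin{enumerate}
\item[(a)] If $L\le4$, then $\Phi^*(L)=\Phi(I_L)$.
\item[(b)] If $L\ge5$ is odd, then $\Phi^*(L)<\Phi(I_L)$.
\end{enumerate}
On a given BSC, the strict inequality also holds for all sufficiently large $L$.
\end{theorem}

By (\ref{general}) and Theorem 1, the strict inequality means that $\Elin(R,L)<E(R,L)$ for all $R$ in some interval $[0,R_0)$ with $R_0>0$.

\medskip
\noindent\emph{Proof.}
For $q=2$, we have $\Delta(P)=F(1)-F(P(0)-P(1))$. Here $F(x)=|x|/2$ in the Hamming setting, and $F(x)=\ln\cosh(\theta x)$ with $\theta=\frac12\ln\frac{1-p}{p}$ on the BSC. Both functions are even and convex, and both have a representation
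\begin{equation}
F(x)=\int_0^\infty(1-\cos tx)\,\nu(t)\,\mathrm{d}t,\qquad\nu(t)>0.
\label{levy}
\end{equation}
For the first, $\nu(t)=1/(\pi t^2)$. For the second, the product formula for $\cosh$ gives $F(x)=\sum_j\ln(1+x^2/c_j^2)$ with constants $c_j>0$, and
\[
\ln(1+x^2/c^2)=2\int_0^\infty(1-\cos tx)\,\frac{e^{-ct}}{t}\,\mathrm{d}t .
\]
The product formula also shows that $x\mapsto F(\sqrt x)$ is concave on $[0,\infty)$, which is clear in the Hamming setting as well.

Let $A=\{a_1,\ldots,a_K\}$, and put $\xi_j=(-1)^{f(a_j)+b}$, where $b$ is an independent uniform bit. Since $F$ is even,
\[
\bE_f\Delta(P_{f,\omega})=F(1)-\bE F\Big(\sum_j\omega_j\xi_j\Big).
\]
If $A=I_L$, the signs are independent and uniform. We write $\bE_0$ for expectation under this law. If the only affine relation in $A$ is $a_1+\cdots+a_\ell=0$, with $\ell$ even, then the signs have density $1+\xi_1\cdots\xi_\ell$ with respect to it. In that case,
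\begin{equation}
\bE_f\Delta(P_{f,\omega})=\Psi(\omega)-\Gamma_\ell(\omega),
\label{split}
\end{equation}
where
\[
\Psi(\omega)=F(1)-\bE_0F\Big(\sum_j\omega_j\xi_j\Big),\qquad
\Gamma_\ell(\omega)=\bE_0\Big[\xi_1\cdots\xi_\ell\,F\Big(\sum_j\omega_j\xi_j\Big)\Big].
\]
Note that $\Psi(\omega)\le\Phi(I_L)$, with equality for the uniform $\omega$.

(a) A set of at most five points is either affinely independent or has exactly one relation, of length four. Indeed, two such relations would add up to a relation of length two. For the uniform $\omega$,
\[
\Gamma_4=\frac{F(1)-4F(1/2)+3F(0)}{8}\quad(K=4),\qquad
\Gamma_4=\frac{F(1)-3F(3/5)+2F(1/5)}{16}\quad(K=5).
\]
Both numbers are non--positive by the concavity of $F(\sqrt x)$, since $\frac14=\frac14\cdot1+\frac34\cdot0$ and $\frac9{25}=\frac13\cdot1+\frac23\cdot\frac1{25}$. So (\ref{split}) gives $\Phi(A)\ge\Phi(I_L)$.

(b) Let $K\ge6$. Let $A$ consist of $K-1$ affinely independent points together with the sum of five of them, and label the points so that the only relation is $a_1+\cdots+a_6=0$. By symmetry, there is a maximizing $\omega$ that equals some $\alpha$ on the first six points and some $\beta$ on the others.

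Suppose first that $\alpha=0$, so that $K>6$ and $\Gamma_6(\omega)=0$. The average of all $K$ signs is the conditional expectation of the average of the last $K-6$ signs, given the total sum. Jensen's inequality then gives $\Psi(\omega)<\Phi(I_L)$. The inequality is strict on the BSC because $F$ is strictly convex. It is strict in the Hamming setting, for even $K$, because the total sum can be zero while the partial sum is not. Thus $\Phi(A)<\Phi(I_L)$.

Suppose next that $\alpha>0$. We have
\[
\bE_0\Big[\xi_1\cdots\xi_6\cos\Big(t\sum_j\omega_j\xi_j\Big)\Big]=-\sin^6(t\alpha)\cos^{K-6}(t\beta),
\]
and so, by (\ref{levy}),
\[
\Gamma_6(\omega)=\int_0^\infty\sin^6(t\alpha)\cos^{K-6}(t\beta)\,\nu(t)\,\mathrm{d}t .
\]
For odd $L$, the power $K-6$ is even, and the integral is positive. By (\ref{split}), $\Phi(A)<\Phi(I_L)$ again.

For the last assertion, fix a BSC and suppose that $\Phi(A)\ge\Phi(I_L)$ for infinitely many $K$. For these $K$, we must have $\alpha>0$ and $\Gamma_6(\omega)\le0$. Under the law associated with $A$, the first six signs are all equal with probability $1/16$. Averaging over the other signs and using convexity, we get $\Phi(A)\le F(1)-F(6\alpha)/16$. Since $\Phi(I_L)\to F(1)$, it follows that $\alpha\to0$. Now, if $\zeta_1,\ldots,\zeta_6$ are independent and uniform on $[-1,1]$, then
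\[
\Gamma_6(\omega)=\alpha^6\,\bE\,F^{(6)}\Big(\alpha\sum_{j\le6}\zeta_j+\beta\sum_{j>6}\xi_j\Big).
\]
The argument of $F^{(6)}$ lies in $[-1,1]$ and tends to zero in probability, because $\beta\le1/(K-6)$. Since $F^{(6)}(0)=16\theta^6>0$, we obtain $\Gamma_6(\omega)>0$ for large $K$, a contradiction. $\Box$

\medskip
The case $L=5$ can be checked by hand. Six codewords that add up to zero split $4:2$ in a fraction $15/16$ of the coordinates, and they agree in the rest. Each of them is therefore at relative distance $\frac{15}{16}\cdot\frac13=\frac5{16}$ from their majority word. For six independent words, the corresponding distance is $11/32$. Since $\Phi(I_3)=\Phi(I_4)=5/16$, and $\tlin$ is non--decreasing in $L$, we get
\[
\tlin(3)=\tlin(4)=\tlin(5)=\frac5{16},\qquad\tau(5)=\frac{11}{32}.
\]

\subsection{Long Lists and the Johnson Bound}

This subsection concerns the Hamming setting. Write
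\[
\tlin(L)=\Big(1-\frac1q\Big)\big(1-\epsilon_{\mathrm{lin}}(L)\big),\qquad\tau(L)=\Big(1-\frac1q\Big)\big(1-\epsilon(L)\big).
\]
Let $m_q$ be the expected maximum of $q$ independent standard normal variables. By (\ref{general}) and the central limit theorem for the multinomial distribution,
\begin{equation}
\epsilon(L)=(1+o(1))\sqrt{\frac{\kappa_q}{K}}\quad\text{as }L\to\infty,\qquad\text{where }\kappa_q=\frac{q\,m_q^2}{(q-1)^2}.
\label{kappa}
\end{equation}
Here $\kappa_2=2/\pi$, and $\kappa_q\sim(2\ln q)/q$ as $q\to\infty$. The Johnson bound, which uses only the pairwise distances, corresponds to the constant $1$ in place of $\kappa_q$.

\begin{theorem}
For every $q$ and $L$, we have $\epsilon_{\mathrm{lin}}(L)\le K^{-1/2}$. If $K=q^{2m}$ for an integer $m\ge1$, then
\[
\epsilon_{\mathrm{lin}}(L)\ge K^{-1/2}-K^{-1}+K^{-3/2}.
\]
\end{theorem}

\noindent\emph{Proof.}
The first statement is the Johnson argument. Take any $A$ and the uniform $\omega$, and let $v_f=P_{f,\omega}-u$. Two distinct points have the same image under $f$ with probability $1/q$, so $\bE_f\|v_f\|_2^2=(1-1/q)/K$. The entries of $v_f$ sum to zero, and hence $\max_xv_f(x)\le\sqrt{1-1/q}\,\|v_f\|_2$. Therefore $\bE_f\max_xv_f(x)\le(1-1/q)K^{-1/2}$, and $\Phi(A)\ge(1-1/q)(1-K^{-1/2})$.

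For the second statement, let $\mathbb{K}$ be the field with $q^m$ elements, and consider the set
\[
Q_m=\{(x,y,xy):\ x,y\in\mathbb{K}\}
\]
in the $\FF$--vector space $\mathbb{K}^3$. It has $q^{2m}$ points. The affine maps
\[
(x,y,z)\mapsto(x+x_0,\ y+y_0,\ z+y_0x+x_0y+x_0y_0)
\]
permute it transitively, so the uniform $\omega$ is a maximizer in (\ref{Phi}). On $Q_m$, the linear functionals are $f=\mathrm{Tr}(\lambda_1x+\lambda_2y+\lambda_3xy)$, where $\lambda_1,\lambda_2,\lambda_3\in\mathbb{K}$ and $\mathrm{Tr}$ is the trace from $\mathbb{K}$ to $\FF$. Put $s=q^{-m}$.

If $\lambda_3\ne0$, then $f$ is a constant plus $\mathrm{Tr}(\lambda_3x'y')$, where $x'=x+\lambda_2/\lambda_3$ and $y'=y+\lambda_1/\lambda_3$. This trace is zero when $x'=0$, which has probability $s$. Otherwise it is uniformly distributed. If $\lambda_3=0$ and $f\ne0$, then $f$ is uniformly distributed. Thus
\begin{equation}
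P_{f,\omega}=\begin{cases}
(1-s)u+s\cdot(\text{a point mass})&\text{for a fraction $1-s$ of the functionals,}\\
u&\text{for a fraction $s-s^3$,}\\
\text{a point mass}&\text{for a fraction $s^3$.}
\end{cases}
\label{laws}
\end{equation}
It follows that $\Phi(Q_m)=(1-1/q)[1-(1-s)s-s^3]$, and Theorem 1 completes the proof. $\Box$

\begin{corollary}
Fix $q$, and let $\tau_m=(1-1/q)(1-q^{-m}+q^{-2m})$ and $L_m=q^{2m}-1$.
\begin{enumerate}
\item[(a)] Linear $(\tau_m,L_m)$--list--decodable codes have dimension bounded by a function of $q$ and $m$.
\item[(b)] As $m\to\infty$, general codes have positive rate at the radius $\tau_m$ with list size $(\kappa_q+o(1))L_m$.
\item[(c)] As $m\to\infty$, general $(\tau_m,L_m)$--list--decodable codes achieve at least a fraction
\[
1-\frac{2\ln q}{q-1}-o(1)
\]
of the list--decoding capacity at the radius $\tau_m$.
\end{enumerate}
\end{corollary}

\noindent\emph{Proof.}
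Part (a) holds because $\tau_m>\Phi(Q_m)$, and part (b) follows from (\ref{kappa}). The list--decoding capacity at the radius $\tau$ is $C(\tau)=D(\tau\|1-1/q)$, and random coding achieves every rate below $C(\tau)-(\ln q)/(L+1)$ with list size $L$ \cite{ZP81,Elias91}. Part (c) follows since $C(\tau_m)=(1+o(1))(q-1)q^{-2m}/2$. $\Box$

\subsection{Relation to the Random Coding and Sphere--Packing Exponents}

We return to the channel setting. Theorem 2 shows that binary linear codes miss the expurgated exponent. Over larger fields, they miss the random coding exponent as well.

\begin{theorem}
Let $L=q^j-1$.
\begin{enumerate}
\item[(a)] On every $q$--ary symmetric channel with $q\ge3$, and for all sufficiently large $j$, we have $\Elin(R,L)<\Er(R,L)$ for all sufficiently small $R$.
\item[(b)] Suppose that an additive--noise channel satisfies $U>\sigma^2$, and let $1\le\Lambda<(U/\sigma^2)^2$. Then, for all sufficiently large $j$,
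\[
\Elin(R,L)<E(R,L)=\Esp(R)\qquad\text{for }\ \Rc(L)\le R\le\Lambda\,\Rc(L).
\]
\end{enumerate}
\end{theorem}

\noindent\emph{Proof.}
For $j\ge2m$, consider the set $A=Q_m\times\FF^{j-2m}$, where $Q_0$ is a single point. It has $K=q^j$ points and a transitive group of affine symmetries. A functional that is nonzero on the second factor is uniformly distributed on $A$. The remaining functionals form a fraction $q^{2m-j}$ of all, and they behave as in (\ref{laws}). By (\ref{gdef}), the mixture of $u$ and a point mass with weights $1-s$ and $s$ has $\Delta=U-g(s)$. Theorem 1 therefore gives, for every $R\ge0$,
\begin{equation}
\Elin(R,L)\le\Phi(A)=U-\frac{c_m}{K},\qquad c_m=\frac{(1-s)g(s)}{s^2}+sU,\quad s=q^{-m}.
\label{cm}
\end{equation}

(a) By (\ref{E0}), $\Er(0,L)=U-(\sigma^2/2+o(1))/K$ as $j\to\infty$. It suffices to find an $m$ with $c_m>\sigma^2/2$. As $m\to\infty$,
\[
c_m=\frac{\sigma^2}{2}+s\Big(U+\frac{\mu_3}{6}-\frac{\sigma^2}{2}\Big)+O(s^2),
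\]
so we need to show that the expression in parentheses is positive. Put $\theta=\ln[w(0)/w(1)]>0$ and $b=(q-1)/q^2$. Then
\[
U=\ln\frac{e^\theta+q-1}{q}-\frac\theta q,\qquad\sigma^2=b\,\theta^2,\qquad\mu_3=b\Big(1-\frac2q\Big)\theta^3 .
\]
As a function of $\theta$, the expression $U+\mu_3/6-\sigma^2/2$ vanishes at $\theta=0$ together with its first derivative. Its second derivative is
\begin{equation}
b\left[\frac{q^2e^\theta}{(e^\theta+q-1)^2}+\Big(1-\frac2q\Big)\theta-1\right].
\label{second}
\end{equation}
If $1<e^\theta\le(q-1)^2$, the first term in the brackets is at least $1$, because $q^2x-(x+q-1)^2=(x-1)[(q-1)^2-x]$. If $e^\theta\ge(q-1)^2$, then $e^\theta+q-1\le qe^\theta/(q-1)$, and the first term is at least $(q-1)^2e^{-\theta}$. In this case the first two terms add up to at least
\[
4e^{-\theta}+\frac\theta3\ \ge\ \frac{1+\ln12}{3}\ >\ 1 .
\]
So (\ref{second}) is positive for all $\theta>0$, which proves (a).

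(b) Take $m=0$ in (\ref{cm}), so that $\Elin(R,L)\le U-U/K$. With $t=1/(1+\rho)$, formula (\ref{E0}) gives the parametric form
\[
R=tg'(t)-g(t)=\frac{\sigma^2t^2}{2}+O(t^3),\qquad\Esp(R)=U-g'(t)+R=U-\sigma^2t+O(t^2).
\]
The rate $\Rc(L)$ corresponds to $t=1/K$. Hence $\Esp(\Lambda\Rc(L))=U-(\sqrt\Lambda\,\sigma^2+o(1))/K$, which exceeds $U-U/K$ for large $j$. Since $\Esp$ is non--increasing, the claim follows on the whole interval. $\Box$

\medskip
For example, on the $q$--ary symmetric channel with $w(0)=q\,w(1)$, the ratio $U/\sigma^2$ grows like $q\ln2/\ln^2q$. For large $q$, linear codes then fall short of the reliability function up to rates that are many times the critical rate.

\section{The Random Coding Exponent of the BSC}

In view of Theorem 4, one might expect binary linear codes to miss the random coding exponent too. They do not. For the BSC, this exponent can be written as \cite[Subsection 3.2]{Merhav14}
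\begin{equation}
\Er(R,L)=\min_{0\le x\le1/2}\big\{D(x\|p)+L\,[\ln2-h(x)-R]_+\big\},
\label{bsc}
\end{equation}
where $[\,\cdot\,]_+$ denotes the positive part. The following theorem is proved in the Appendix.

\begin{theorem}
For every $0<R<\ln2$, there is a sequence of binary linear codes $\calC_n$ of rate at least $R$ such that, on every BSC and for every $L$,
\[
\liminf_{n\to\infty}\Big[-\frac1n\ln P_e(\calC_n,L)\Big]\ge\Er(R,L).
\]
In particular, $\Elin(R,L)=E(R,L)=\Esp(R)$ for $R\ge\Rc(L)$.
\end{theorem}

Theorems 2 and 5 together describe both ends of the rate axis for the BSC. For every odd $L\ge5$, linear codes are optimal above the critical rate and strictly suboptimal near rate zero. Any gap at an intermediate rate is at most the amount by which $E(R,L)$ exceeds $\Er(R,L)$.

\section{Future Work}

Theorem 1 reduces the zero--rate problem to a finite one, but we have solved the latter only in special cases. In the binary Hamming setting, it asks for sets whose Fourier transform is as flat as possible. Theorem 3 provides asymptotically flat sets of size $4^m$. We do not know whether $\sqrt K\,\epsilon_{\mathrm{lin}}(L)$ tends to $1$ along all list sizes, or whether it oscillates. Small even list sizes, beginning with $L=6$, are also not covered by Theorem 2.

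At positive rates, it would be interesting to find the rate at which $\Elin(R,L)$ and $E(R,L)$ separate on the BSC. For $L=1$, the present method yields no separation, since two distinct points are always affinely independent. Whether linear codes attain the ordinary reliability function of the BSC at all rates remains open.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\noindent\emph{Proof of Theorem 5.}
Let $k=\lceil nR/\ln2\rceil$ and $M=2^k$. For $0\le t\le n/2$, let $\beta_t$ be the fraction of $\FF_2^n$ that lies in a ball of radius $t$, and put
\[
z_t=\frac{1}{4(n+1)M\beta_t}.
\]
Call $t$ \emph{active} if $z_t\ge2$. We choose generators $\bv_1,\ldots,\bv_k$ one at a time. Let $N_{j,t}(\by)$ be the number of the $2^j$ linear combinations of $\bv_1,\ldots,\bv_j$ that are within distance $t$ of $\by$, counted with multiplicity. For active $t$, define
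\[
\psi_{j,t}(\by)=z_t^{N_{j,t}(\by)}-1,\qquad T_{j,t}=\bE\,\psi_{j,t}(\bY),
\]
where $\bY$ is uniform on $\FF_2^n$. Then $0<T_{0,t}\le z_t\beta_t=1/[4(n+1)M]$.

Since $N_{j+1,t}(\by)=N_{j,t}(\by)+N_{j,t}(\by+\bv_{j+1})$, we have
\[
T_{j+1,t}=2T_{j,t}+\bE[\psi_{j,t}(\bY)\,\psi_{j,t}(\bY+\bv_{j+1})].
\]
The last term is non--negative, and its average over a uniform $\bv_{j+1}$ is $T_{j,t}^2$. Divide it by $T_{j,t}^2$ and sum over the active $t$. The sum has mean at most $n+1$, so we can choose $\bv_{j+1}$ such that
\[
T_{j+1,t}\le2T_{j,t}\Big(1+\frac{n+1}{2}\,T_{j,t}\Big)\qquad\text{for all active }t.
\]
We claim that $T_{j,t}\le2^{j+1}T_{0,t}$ for all $j\le k$. Indeed, if this holds for all smaller indices, then
\[
T_{j,t}\le2^jT_{0,t}\exp\Big\{(n+1)T_{0,t}\sum_{i<j}2^i\Big\}\le2^jT_{0,t}\,e^{1/4}.
\]
In particular, $T_{k,t}\le1$. Writing $N_t=N_{k,t}$, we obtain
\begin{equation}
\bE\,z_t^{N_t(\bY)}\le2\qquad\text{for all active }t.
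\label{potential}
\end{equation}

For large $n$, the generators are linearly independent. To see this, note that $z_0$ is exponentially large in $n$. If the encoder had a kernel of dimension $i\ge1$, then the left side of (\ref{potential}) for $t=0$ would be at least
\[
2^{k-i-n}z_0^{2^i}\ge2^{k-1-n}z_0^2=\frac{z_0}{8(n+1)}>2 .
\]
Let $\calC_n$ be the code that they span. It depends on neither $p$ nor $L$.

A noise vector of weight $t$ can cause a list error only if $N_t\ge L+1$ at this vector. The function $N_t$ is constant on each coset of $\calC_n$, where it equals the number of vectors of weight at most $t$ in the coset. Hence the number $b_t$ of harmful noise vectors of weight $t$ satisfies
\[
b_t\le\frac{2^n}{M}\,\bE\big[N_t(\bY)\,\mathbf{1}\{N_t(\bY)\ge L+1\}\big].
\]
If $z\ge2$ and $N\ge L+1$, then $N\le(L+1)z^{N-L-1}$. So, for active $t$, (\ref{potential}) gives
\[
b_t\le\frac{2^n}{M}\cdot2(L+1)\,z_t^{-L-1}=2(L+1)[4(n+1)]^{L+1}\,2^n\beta_t\,(M\beta_t)^L ,
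\]
and here $M\beta_t<1$. If $t$ is not active, then $M\beta_t>1/[8(n+1)]$, and we use the trivial bound $b_t\le2^n\beta_t$. In both cases, $b_t$ is at most a polynomial in $n$ times $2^n\beta_t\min\{1,M\beta_t\}^L$.

Since $2^n\beta_t\le e^{nh(t/n)}$, the contribution $b_tp^t(1-p)^{n-t}$ of the weight $t$ is at most a polynomial in $n$ times
\[
\exp\big\{-n\big(D(t/n\|p)+L\,[\ln2-h(t/n)-R]_+\big)\big\}.
\]
The noise has weight larger than $n/2$ with probability at most $e^{-nD(1/2\|p)}$, which is the term $x=1/2$ in (\ref{bsc}). Summing over $t$ proves the theorem. $\Box$

\end{document}
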